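\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts,thm-restate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{CP}^2}
\newcommand{\cpbar}{\smash{\overline{\mathbb{CP}}}^2}
\DeclareMathOperator{\Int}{int}

\title{Efficient multisections of elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the genera in which the elliptic surface $E(q)$ has an efficient multisection, i.e., a multisection all of whose sectors are 4-balls. For $q\geq 2$, they are exactly the divisors of $12q-2$ which are at least three. This answers a question of Islambouli, Karimi, Lambert-Cole, and Meier. The main tool is an operation which regroups the sectors of a thin multisection into balls meeting along a surface of larger genus. We also apply it to log transforms and connected sums. In particular, subject to the $11/8$ conjecture, we determine which homeomorphism types carry an efficient multisection of each genus.
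\end{abstract}

\maketitle

\section{Introduction}

A multisection cuts a closed 4-manifold into 1-handlebodies, called sectors, which are arranged in a cycle around a surface. These decompositions were introduced by Islambouli and Naylor \cite{IN}, and those with three sectors are the trisections of Gay and Kirby \cite{GK}. The simplest possibility is that every sector is a 4-ball, in which case the multisection is called \emph{efficient}. If $X$ has an efficient multisection of genus $g$ with $n$ sectors, then $X$ can be built without 1- or 3-handles, and $b_2(X)=(n-2)g$. The genus therefore divides $b_2(X)$, and one would like to know which divisors occur.

This problem has been studied mostly for the elliptic surfaces $E(q)$, which have $b_2=12q-2$. Spreer and Tillmann \cite{SpT} found an efficient trisection of the $K3$ surface $E(2)$, and Lambert-Cole and Meier \cite{LM} found one for every $E(q)$. Isoshima \cite{Iso} has recently obtained diagrams of this genus from handle diagrams. Using branched covers of $S^2\times S^2$, Islambouli, Karimi, Lambert-Cole, and Meier \cite{IKLM} constructed an efficient 4-section of $E(q)$, of genus $6q-1$, and they showed that genus one occurs only for connected sums of $\cp$, $\cpbar$, and $S^2\times S^2$. They then asked for the complete list of genera in which $E(q)$ has an efficient multisection \cite[Question 1.2]{IKLM}.

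The constructions just mentioned have at most four sectors, so their genus grows linearly with $q$. In this paper we begin at the other extreme. Islambouli and Naylor observed that if the number of sectors is allowed to grow, then a surface of genus three suffices for all of the $E(q)$, and that a log transform can be performed on a subsection without changing the genus \cite[Section 7]{IN}. Their sectors are not balls. We modify their construction so that almost any three consecutive sectors form a ball, and then show how to merge a long run of sectors into a single ball of larger genus. This answers the question, and does so just as well for the log transforms $E(q)_p$ and their blow-ups. Recall that $E(q)_1=E(q)$.

\begin{restatable*}{theorem}{ellipticThm}
\label{thm:elliptic}
Let $p,q,g\geq 1$ and $r\geq 0$. The manifold $E(q)_p\#^r\cpbar$ admits an efficient multisection of genus $g$ if and only if:
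\begin{enumerate}
    \item $g$ divides $12q-2+r$; and
    \item either $q=1$ or $g\geq 3$.
\end{enumerate}
\end{restatable*}

\noindent For instance, $E(q)$ has an efficient multisection of genus five whenever $q\equiv 1 \pmod 5$. The substance of the theorem is the existence statement. The necessity of (2) follows from standard facts about involutions, and we include a proof in Section \ref{sec:lowGenus} for completeness.

The regrouping is flexible enough to be carried across a connected sum, even when $g$ does not divide the second Betti number of any summand. This settles the corresponding geography problem for homeomorphism types. In the following statement, the additional hypothesis in (2) always holds if the $11/8$ conjecture is true.

\begin{restatable*}{theorem}{geographyThm}
\label{thm:geography}
Let $X$ be a smooth, closed, simply connected 4-manifold with $b_2(X)>0$, and let $g$ be a positive divisor of $b_2(X)$.
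\begin{enumerate}
    \item If $g\leq 2$, then $X$ is homeomorphic to a manifold with an efficient multisection of genus $g$ if and only if $X$ is not spin or $\sigma(X)=0$.
    \item If $g\geq 3$, and either $X$ is not spin or $b_2(X)\geq \frac{11}{8}|\sigma(X)|$, then $X$ is homeomorphic to a manifold with an efficient multisection of genus $g$.
\end{enumerate}
\end{restatable*}

Infinite exotic families with multisections of genus three were found in \cite{IN}. It follows from Theorem \ref{thm:elliptic} that such families persist when every sector is required to be a ball.

\begin{restatable*}{corollary}{exoticCor}
\label{cor:exotic}
For every $g\geq 3$, infinitely many closed topological 4-manifolds carry infinitely many smooth structures with an efficient multisection of genus $g$.
\end{restatable*}

\section{Definitions and basic constructions}\label{sec:definitions}

All manifolds are smooth, compact, and oriented, and we round corners without comment. Unless we say otherwise, a handlebody is 3-dimensional. We start by recalling the decompositions of \cite{IN}, and the description of their sectors in terms of 2-handles.

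\begin{definition}
Let $X$ be a closed, connected 4-manifold, and let $n\geq 3$. An \emph{$n$-section}, or \emph{multisection}, of genus $g$ is a decomposition $X=X_1\cup\dots\cup X_n$, with indices taken mod $n$, such that:
\begin{enumerate}
    \item each \emph{sector} $X_i$ is diffeomorphic to $\natural^{k_i}S^1\times B^3$;
    \item the sectors all meet in a closed surface $\Sigma$ of genus $g$, and non-adjacent sectors meet only in $\Sigma$;
    \item each $X_i\cap X_{i+1}$ is a handlebody bounded by $\Sigma$, and $\partial X_i$ is the union of the two such handlebodies that it contains.
\end{enumerate}
A union of consecutive sectors is a \emph{subsection}. A sector is \emph{thin} if $k_i=g-1$. The multisection is \emph{thin} if all of its sectors are thin, and \emph{efficient} if $k_i=0$ for all $i$.
\end{definition}

Counting the pieces gives $\chi(X)=2-2g+\sum(g-k_i)$. The fundamental group of any sector surjects onto that of $X$, so in the efficient case $X$ is simply connected and $b_2(X)=(n-2)g$.

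Let $L$ be a framed link in the interior of a handlebody $H$. We write $H(L)$ for the result of surgery on $L$, and $H[L]$ for the result of attaching 2-handles to $H\times[0,1]$ along $L\times\{1\}$. We collapse $\partial H\times[0,1]$ onto $\partial H$, so that the boundary of $H[L]$ is $H\cup H(L)$.

\begin{definition}
A knot $K\subset H$ is a \emph{core} if $H$ is the boundary connected sum of a handlebody and a solid torus with core $K$. A link $L\subset H$ is a \emph{core link} if $H$ is a boundary connected sum of solid tori whose cores are the components of $L$.
\end{definition}

Equivalently, a core is a pushed in copy of a curve on $\partial H$ which meets some properly embedded disk exactly once. For example, if $P$ is a surface with boundary, and a simple closed curve $c\subset P$ meets some properly embedded arc exactly once, then a copy of $c$ in any interior level of $P\times[0,1]$ is a core.

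Suppose that $H$ has genus $g$. If $K$ is a core, with any framing, then $H(K)$ is a handlebody in which the belt circle is a core, and $H[K]\cong\natural^{g-1}S^1\times B^3$. Similarly, if $L$ is a core link, then the belt link is a core link of $H(L)$, and $H[L]\cong B^4$. Conversely, as seen from either of the handlebodies in its boundary, every thin sector has the form $H[K]$ for a core $K$, and every ball sector has the form $H[L]$ for a core link $L$ \cite[Section 3]{IN}. Attaching the handles one at a time divides a ball sector into $g$ thin sectors. We will also use the fact that a sector with $k_i=g$ is a product, and can be absorbed into one of its neighbours \cite[Section 4]{IN}.

The next lemma will help us to recognize balls.

\begin{lemma}\label{lem:cancel}
Let $D_1,\dots,D_g$ be disjoint disks which cut a handlebody $H$ into a ball. Attach 2-handles to $H\times[0,1]$ along disjoint knots $K_1,\dots,K_g$, each lying in $H\times\{0\}$ or $H\times\{1\}$. Suppose that $D_i\times\{0,1\}$ meets $K_i$ transversely in one point, and is disjoint from $K_j$ for all $j>i$. Then, the resulting manifold is $B^4$.
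\end{lemma}

\begin{proof}
The balls $D_i\times[0,1]$ are the cocores of the 1-handles of $H\times[0,1]\cong\natural^gS^1\times B^3$. The handle attached along $K_1$ cancels the first 1-handle, and no other 2-handle runs over that 1-handle. We erase this pair and continue in the same way.
\end{proof}

\section{Handle decompositions and efficient multisections}\label{sec:handles}

In this section, we restate the existence of an efficient multisection in terms of handle decompositions. For trisections, this is the familiar relationship with tunnel number from \cite{GK} and \cite{MSZ}. We will attach the 2-handles in several stages, and it will be useful to let the stages have different sizes.

\subsection{Handle decompositions in stages}

We record a Heegaard splitting of a closed 3-manifold by naming one of its two handlebodies, so that isotopies and stabilizations keep track of the sides. By a \emph{stabilization} of a splitting, we mean a splitting isotopic to the result of stabilizing it zero or more times. Two splittings are \emph{comparable} if one is a stabilization of the other. A splitting has only one stabilization of each larger genus, up to isotopy. Consequently, any two stabilizations of the same splitting are comparable, and comparable splittings remain so when either is stabilized. By Waldhausen's theorem \cite{Wal68}, every splitting of $S^3$ is a stabilization of the genus zero splitting.

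\begin{definition}
Let $L$ be a link in a closed 3-manifold $Y$. A \emph{carrier} for $L$ is a handlebody $V\subset Y$ such that $L$ is a core link of $V$ and $Y-\Int V$ is a handlebody.
\end{definition}

The genus of a carrier is the number of components of $L$. If $L$ is framed, then $V(L)$ is a carrier for the belt link in the surgered manifold. The following definition is therefore unaffected by turning a handle decomposition upside down.

\begin{definition}
Let $m_1,\dots,m_r$ be positive integers. A closed 4-manifold $X$ \emph{has type} $(m_1,\dots,m_r)$ if it is built from a 0-handle, $r$ successive stages of 2-handles, and a 4-handle, with levels $S^3=Y_0,Y_1,\dots,Y_r=S^3$, such that:
\begin{enumerate}
    \item the $i$-th stage is attached along an $m_i$-component link $L_i\subset Y_{i-1}$ with a carrier $V_i$;
    \item for $1\leq i<r$, the splittings $V_i(L_i)$ and $V_{i+1}$ of $Y_i$ are comparable.
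\end{enumerate}
\end{definition}

A manifold may have many types. They do not depend on its orientation, and the entries of each one sum to $b_2(X)$.

\begin{proposition}\label{prop:typeToMultisection}
If $X$ has type $(g,\dots,g)$, with $r$ entries, then $X$ admits an efficient $(r+2)$-section of genus $g$.
\end{proposition}

\begin{proof}
Comparable splittings of the same genus are isotopic. Working upwards from $Y_1$, we may thus move the attaching links by ambient isotopies until $V_{i+1}=V_i(L_i)$ for every $i$. The complementary handlebody $U=Y_0-\Int V_1$ is then disjoint from all of the 2-handles, so the part of $X$ between $Y_0$ and $Y_r$ is the union of $U\times[0,r]$ and the cobordisms $V_i[L_i]$. Collapse $U\times[0,r]$ onto $U$. The 0-handle, the 4-balls $V_1[L_1],\dots,V_r[L_r]$, and the 4-handle are now the sectors of a multisection with central surface $\partial U$.
\end{proof}

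\begin{example}\label{ex:small}
A regular neighbourhood of the unknot is a carrier, so $\cp$ has type $(1)$. The Hopf link has tunnel number one, so $S^2\times S^2$ has type $(2)$. It also has type $(1,1)$, since the second component of the Hopf link is isotopic to the belt circle of the first.
\end{example}

\subsection{Connected sums}

Two multisections of the same genus can be joined along ball sectors \cite[Section 5]{IN}. The same can be done with stages, and here we have the additional option of merging the two stages which meet.

\begin{lemma}\label{lem:sum}
Suppose that $X$ has type $(m_1,\dots,m_r)$ and $X'$ has type $(m'_1,\dots,m'_s)$. Then, $X\#X'$ has both of the types
\[(m_1,\dots,m_r,m'_1,\dots,m'_s)\qquad\text{and}\qquad(m_1,\dots,m_{r-1},m_r+m'_1,m'_2,\dots,m'_s).\]
\end{lemma}

\begin{proof}
Remove the 4-handle of $X$ and the 0-handle of $X'$, and stack what remains. The level at which the two pieces meet is $S^3$, and any two of its splittings are comparable. This gives the first type.

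For the second, choose a small ball in this level which misses the belt link of $L_r$ and meets $\partial V_r(L_r)$ in a disk, and move $L'_1$ into it. The two stages may now be attached together, along the split link $L_r\cup L'_1\subset Y_{r-1}\#S^3$. The connected sum of the splittings $V_r$ and $V'_1$ is a carrier for this link. At the bottom of the merged stage we see the sum of $V_r$ with a splitting of $S^3$, and at the top we see the sum of a splitting of $S^3$ with $V'_1(L'_1)$. These are stabilizations of $V_r$ and $V'_1(L'_1)$, so they are still comparable to the splittings coming from the neighbouring stages.
\end{proof}

\section{Regrouping sectors}\label{sec:regrouping}

In this section, we show that a run of thin sectors can be attached in a single stage, provided that some part of the run is a ball. The first step is a relative version of a carrier. Recall that a compression body $W$ with inner boundary $\partial_-W$ is obtained from $\partial_-W\times[0,1]$ by attaching 1-handles to $\partial_-W\times\{1\}$.

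\begin{definition}
A link $L$ in a handlebody $H$ is \emph{full} if it is a core link of a handlebody $V\subset\Int H$ such that $W=H-\Int V$ is a compression body with $\partial_-W=\partial H$.
\end{definition}

A core link of $H$ is full, with $W$ a collar of $\partial H$. If $L$ is full and $H(L)$ is a handlebody, then the belt link is full in $H(L)$, since $H(L)-\Int V(L)=W$. Full links can be enlarged as follows.

\begin{lemma}\label{lem:addCurve}
Let $L\subset H$ be full, and let $V$ and $W$ be as above. Let $c$ be a simple closed curve on $\partial H$, pushed slightly into $W$. Then, $L\cup c$ is full.
\end{lemma}

\begin{proof}
Write $W$ as the union of $\partial H\times[0,1]$ and some 1-handles, where $\partial H=\partial H\times\{0\}$ and the feet of the 1-handles avoid $c\times\{1\}$. We may take the pushed in curve to be $c\times\{\frac12\}$. Choose a point $x\in c$, and let $V'$ be the union of $V$ with a regular neighbourhood of $(c\times\{\frac12\})\cup(\{x\}\times[\frac12,1])$. This is the boundary connected sum of $V$ with a solid torus, and $L\cup c$ is a core link of it.

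The annulus $c\times[\frac12,1]$ meets $W'=H-\Int V'$ in a properly embedded disk, whose boundary lies on $\partial V'$. Cutting $W'$ along this disk produces the complement in $W$ of a neighbourhood of the annulus. This complement is diffeomorphic to $W$, by a diffeomorphism fixing $\partial H$. Thus $W'$ is obtained from $W$ by attaching one more 1-handle away from $\partial H$, and is again a compression body.
\end{proof}

We can now merge the sectors of a subsection.

\begin{proposition}\label{prop:merge}
Let $Z$ be a subsection of a genus $h$ multisection, running from a handlebody $H$ to a handlebody $H^+$. Suppose that $Z$ consists of $m$ thin sectors, and that the union of some $h$ consecutive ones is a 4-ball. Then, $Z=H[L]$ for a full link $L\subset H$ with $m$ components.
\end{proposition}

\begin{proof}
We use induction on $m$. If $m=h$, then $Z$ is a ball. We may regard it as a single sector, so that $Z=H[L]$ for a core link $L$.

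If $m>h$, then the first or the last sector of $Z$ is not part of the given ball. The conclusion is symmetric in $H$ and $H^+$, so we may assume that it is the last. By induction, the other sectors make up $H[L']$ for a full link $L'$ with $m-1$ components, and we let $W$ be the corresponding compression body. The last sector is attached along a core of $H(L')$. This core is isotopic to a pushed in curve $c$ from the boundary, which we may take to lie in $W$. Since $W$ is common to $H$ and $H(L')$, the last handle can be attached at the same time as the others, and $Z=H[L'\cup c]$. The link $L'\cup c$ is full by Lemma \ref{lem:addCurve}.
\end{proof}

To apply this to a closed manifold, we fix some terminology. A \emph{based} multisection is one whose sectors are, in cyclic order, a ball, thin sectors $X_1,\dots,X_b$, and a second ball. Let $U$ be the handlebody shared by the two balls, and let $H_0,\dots,H_b$ be the other handlebodies, so that $X_i$ runs from $H_{i-1}$ to $H_i$. Thickening $U$ turns the multisection into a handle decomposition. The two balls are the 0-handle and the 4-handle, each $X_i$ contributes a 2-handle, and the levels are the 3-manifolds $U\cup H_i$. In particular, $b=b_2(X)$.

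We call a run of consecutive thin sectors a \emph{block}. If the multisection has genus $h$, then a block is \emph{good} when some $h$ consecutive sectors in it form a ball.

\begin{proposition}\label{prop:regroup}
Let $X_{i+1},\dots,X_j$ be a good block in a based multisection of $X$. Then, the cobordism from $U\cup H_i$ to $U\cup H_j$ is given by a $(j-i)$-component link $L$ with a carrier $V$, such that $V$ is a stabilization of $H_i$ and $V(L)$ is a stabilization of $H_j$. Consequently, if $X_1,\dots,X_b$ can be divided into good blocks of lengths $m_1,\dots,m_r$, then $X$ has type $(m_1,\dots,m_r)$.
\end{proposition}

\begin{proof}
Take the full link $L\subset V\subset H_i$ given by Proposition \ref{prop:merge}, and let $W=H_i-\Int V$. The complement of $V$ in $U\cup H_i$ is $U\cup W$. This is obtained from $U$ by attaching 1-handles, so $V$ is a carrier.

Now $V\cup W$ and $V(L)\cup W$ are Heegaard splittings of the handlebodies $H_i$ and $H_j$. Every Heegaard splitting of a handlebody is a stabilization of the one whose surface is parallel to the boundary \cite{ScT}, and this proves the first statement. At a level where two good blocks meet, the two splittings that we have constructed are stabilizations of the same splitting. They are therefore comparable, which proves the second statement.
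\end{proof}

\begin{remark}
Raising the genus by one for each extra 2-handle is an old idea. It appears in the construction of trisections from Lefschetz fibrations \cite{BS,CO}, and in the UPW move of \cite[Section 8]{IN}. The point of Proposition \ref{prop:regroup} is that these stabilizations do not accumulate. The genus added to one block can be used again for the next, because both ends of each block are standard.
\end{remark}

This already shows that one efficient multisection gives rise to many others.

\begin{corollary}\label{cor:raise}
Suppose that $X$ admits an efficient multisection of genus $h$. Then, $X$ admits an efficient multisection of genus $g$ for every divisor $g$ of $b_2(X)>0$ with $g\geq 2h-1$.
\end{corollary}

\begin{proof}
Keep two adjacent sectors, and divide each of the others into $h$ thin sectors. Any block of length at least $2h-1$ contains one of the original sectors, so it is good. Now apply Propositions \ref{prop:regroup} and \ref{prop:typeToMultisection}.
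\end{proof}

\section{Multisections of \texorpdfstring{$E(q)_p$}{E(q)p}}\label{sec:elliptic}

In this section, we construct a thin multisection of $E(q)_p$ with many good blocks. As in \cite[Section 7]{IN}, the central surface is the genus three Heegaard surface of $T^3$, each singular fiber contributes a sector, and the log transform takes place in two further sectors. In that construction, the vanishing cycles can cancel only two of the three 1-handles. We will first remove two sections of the fibration, after which they can cancel all three.

We use the following standard facts, for which we refer to \cite[Chapter 8]{GS}. A relatively minimal genus one Lefschetz fibration over $S^2$ with $12q>0$ critical points has total space $E(q)$. Suppose that we remove a neighbourhood of a regular fiber, and glue in $T^2\times D^2$ so that $\{\mathrm{pt}\}\times\partial D^2$ winds $p\geq 1$ times around the base circle. Then the result depends only on $p$ and $q$, and is denoted $E(q)_p$. Moreover, $E(q)_1\cong E(q)$ and $E(1)_p\cong\cp\#^9\cpbar$.

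\subsection{The singular fibers}\label{sec:fibers}

Let $T=\R^2/\Z^2$, with coordinates $(x,y)$. Consider the squares $R=[-\frac18,\frac18]^2$ and $R'=R+(\frac12,\frac12)$, and set $P=T-\Int(R\cup R')$. The surface $P$ is a plumbing of three annuli, with cores
\[c_1=\{y=\tfrac14\},\qquad c_2=\{x=\tfrac14\},\qquad c_3=\{y=\tfrac34\}.\]
Let $a_i$ be an arc which crosses the $i$-th annulus away from the plumbing regions, so that $|a_i\cap c_k|=\delta_{ik}$.

Let $\Delta=[0,1]\times[0,12q]$. We take a Lefschetz fibration $f\colon E\to\Delta$ with fiber $T$ and critical values $(\frac12,j-\frac12)$, for $1\leq j\leq 12q$. We identify the fibers over the left side of $\Delta$ with $T$, and require the vanishing cycles for the horizontal paths from this side to be $c_1,c_2,c_3,c_1,c_2,c_3,\dots$, in order. All of these lie in $P$, so
\[E=E_P\cup(R\times\Delta)\cup(R'\times\Delta),\]
where $E_P$ is a Lefschetz fibration with fiber $P$.

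Let $Q_j\cong P\times[0,1]$ be the part of $E_P$ over $[0,1]\times\{j\}$, where the product structure extends our identification of the leftmost fiber. This is a handlebody of genus three, and the disks $A_i=a_i\times[0,1]$ cut it into a ball. Let $N_j$ be the part of $E_P$ between $Q_{j-1}$ and $Q_j$. We collapse the vertical direction of $\Delta$ over its left and right sides, and also along $\partial P\times\Delta$, so that all of the $Q_j$ have the same boundary. As seen from either side, $N_j$ is obtained by attaching a 2-handle along a level copy of its vanishing cycle. This curve is a core, so $N_j$ is a thin sector.

\begin{lemma}\label{lem:triple}
Let $Z$ be the union of three consecutive sectors $N_j$, and let $Q$ be the handlebody at either end of $Z$. Then, $Z=Q[L]$, where $L$ consists of copies of $c_1$, $c_2$, and $c_3$ in distinct levels of $Q$, one for each sector. Moreover, $Q=V_1\natural V_2\natural V_3$, where $V_i$ is a solid torus with core $c_i$ and meridian disk $A_i$. In particular, $Z$ is a ball.
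\end{lemma}

\begin{proof}
Extend the three horizontal vanishing paths along the left side of $\Delta$, keeping them disjoint, until they reach the arc $f(Q)$. The usual handle decomposition of a Lefschetz fibration then gives the first statement.

For the second, let $V_i$ be the product of the $i$-th annulus with $[0,1]$, except over the two plumbing regions. Over each of these, cut the cube horizontally between the levels of the two curves passing through it, and assign each half to the curve that it contains. Each $V_i$ is then a solid torus with core $c_i$ and meridian disk $A_i$. The intersections $V_1\cap V_2$ and $V_2\cap V_3$ are disks, and $V_1\cap V_3$ is empty.
\end{proof}

\subsection{The two sections}\label{sec:sections}

Write $\tau_c$ for the Dehn twist about $c$. By the chain relation \cite{FM}, we have $(\tau_{c_1}\tau_{c_2}\tau_{c_3})^4=\tau_{\partial R}\tau_{\partial R'}$. The monodromy of $f$ around $\partial\Delta$ is therefore isotopic to the identity through maps preserving $R$ and $R'$. This gives an identification $\partial E=T\times S^1$, in which $R\times\partial\Delta$ and $R'\times\partial\Delta$ correspond to $R\times S^1$ and $R'\times S^1$. We use a coordinate $\theta\in\R/\Z$ on $S^1$, so that $T\times\{0\}$ is the reference fiber, $[0,\frac12]$ is the bottom side of $\Delta$, and $[\frac12,1]$ is the top side.

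The genus three Heegaard splitting of $T\times S^1$ has handlebodies
\[G=(P\times[0,\tfrac12])\cup(R\times S^1)\qquad\text{and}\qquad G'=(P\times[\tfrac12,1])\cup(R'\times S^1).\]
They are exchanged by the translation $\rho(x,y,\theta)=(x+\frac12,y+\frac12,\theta+\frac12)$. The handlebody $G$ is cut into a ball by the three disjoint disks
\[D_x=G\cap\{x=\tfrac12\},\qquad D_y=G\cap\{y=\tfrac12\},\qquad D_\theta=G\cap\{\theta=\tfrac34\}.\]

We will need a supply of cores of $G$. The slice $T_0=G\cap\{x=0\}$ is a once-punctured torus, and the part of $G$ with $|x|\leq\frac18$ is the product $[-\frac18,\frac18]\times T_0$. The two parts with $\frac18\leq|x|\leq\frac38$ are collars on annuli in its boundary, and the remaining part is a 1-handle with cocore $D_x$. Every non-separating simple closed curve in $T_0$ is a core of the product, and hence is also a core of $G$.

In particular, $\mu=\{(0,0)\}\times S^1$ is a core of $G$, and $\mu'=\rho(\mu)$ is a core of $G'$. As seen from $\partial E$, the regions $R\times\Delta$ and $R'\times\Delta$ are 2-handles attached along $\mu$ and $\mu'$. Together with collars of $G$ and $G'$, they form thin sectors $M=G[\mu]$ and $M'=G'[\mu']$. The handlebody $G(\mu)$ is the union of $Q_0$ with the solid torus $\partial R\times\Delta$. The latter is a collar on an annulus in $\partial Q_0$, and is the one that we collapsed above. Thus $G(\mu)=Q_0$, and in the same way $G'(\mu')=Q_{12q}$. We have now divided $E$ into the thin sectors
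\[M,\ N_1,\dots,N_{12q},\ M',\]
which run from $G$ to $G'$.

\subsection{The log transform}\label{sec:log}

Fix $p\geq 1$. Let $u\colon\R/\Z\to\R/\Z$ be a degree one map which is zero outside of $(-\frac1{16},\frac1{16})$, and let
\[s=\{(0,y,\tfrac14+p\,u(y)) : y\in\R/\Z\}\subset T_0.\]
This curve is a core of $G$, and $s'=\rho(s)$ is a core of $G'$. They lie in the parallel tori $\{x=0\}$ and $\{x=\frac12\}$, and both represent the primitive class $(0,1,p)$. Straightening each curve within its own torus shows that $s\cup s'$ is isotopic to a pair of parallel linear circles.

We may therefore glue $T^2\times D^2$ to $E$ so that $s$ and $s'$ bound two of the disks $\{\mathrm{pt}\}\times D^2$. These curves wind $p$ times around the base circle, so the result is $E(q)_p$. Neighbourhoods of the two disks are 2-handles attached along $s$ and $s'$, and give thin sectors $S=G[s]$ and $S'=G'[s']$. What remains of $T^2\times D^2$ is the product of a twice-punctured torus with $D^2$. This is a copy of $\natural^3S^1\times B^3$ with boundary $G(s)\cup G'(s')$, so it is a product sector, and we absorb it. We obtain the following.

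\begin{proposition}\label{prop:thin}
For all $p,q\geq 1$, the manifold $E(q)_p$ has a thin multisection of genus three, whose sectors in cyclic order are
\[S,\ M,\ N_1,\dots,N_{12q},\ M',\ S'.\]
Each of the following subsections is a 4-ball:
\begin{enumerate}
    \item $N_j\cup N_{j+1}\cup N_{j+2}$, for $1\leq j\leq 12q-2$;
    \item $S\cup M\cup N_1$ and $N_{12q}\cup M'\cup S'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have constructed the multisection above, and (1) is Lemma \ref{lem:triple}. The subsection $S\cup M\cup N_1$ is obtained from $G\times[0,1]$ by attaching a 2-handle along $s$ on one side, and 2-handles along $\mu$ and $c_1\times\{\frac14\}$ on the other. The disk $D_y$ meets $s$ once, and misses the other two curves. The disk $D_\theta$ meets $\mu$ once, and misses $c_1\times\{\frac14\}$. Finally, $D_x$ meets $c_1\times\{\frac14\}$ once. By Lemma \ref{lem:cancel}, this subsection is a ball.

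Likewise, $N_{12q}\cup M'\cup S'$ is obtained from $G'\times[0,1]$ using the curves $s'$, $\mu'$, and $c_3\times\{\frac34\}$. These are the images of the previous three curves under $\rho$, so the same argument applies.
\end{proof}

\subsection{Choosing the blocks}

The multisection of Proposition \ref{prop:thin} can be based at many different handlebodies. We will use this freedom to position the blocks. For connected sums, we also need the first and last stages to have any prescribed size, including sizes too small to contain a ball.

\begin{proposition}\label{prop:types}
Let $p\geq 1$, $q\geq 2$, and $g\geq 3$. Suppose that $m_1,\dots,m_r$ are positive integers with sum $12q-2$, and that $m_i=g$ whenever $1<i<r$. Then, $E(q)_p$ has type $(m_1,\dots,m_r)$.
\end{proposition}

\begin{proof}
Choose $j$ with $6\leq j\leq 12q-6$. We base the multisection at $U=Q_j$, taking $N_{j+1}\cup N_{j+2}\cup N_{j+3}$ as the 0-handle and $N_{j-2}\cup N_{j-1}\cup N_j$ as the 4-handle. The remaining thin sectors are, in order,
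\[N_{j+4},\dots,N_{12q},\ M',\ S'\ \big|\ S,\ M,\ N_1,\dots,N_{j-3}.\]
The bar comes after $12q-j-1$ sectors, and there are at least thirteen choices for $j$. If $g$ is three or four, we may thus choose $j$ so that $12q-j-1\equiv m_1\pmod g$. Divide the list into blocks of lengths $m_1,\dots,m_r$.

We first check that the interior blocks, which have length $g$, are good. Suppose that $g\geq 5$. A block which straddles the bar has at least three sectors on one side of it, and so contains one of the balls in Proposition \ref{prop:thin}(2). A block which does not straddle the bar contains three consecutive sectors $N_i$, and these form a ball. Now suppose that $g\leq 4$. By our choice of $j$, an interior block is separated from the bar by a multiple of $g$ sectors. Either it is adjacent to the bar, and contains one of the balls in Proposition \ref{prop:thin}(2), or it consists entirely of sectors $N_i$.

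The list begins and ends with three sectors $N_i$, so the first and last blocks are also good if they have length at least three. Suppose instead that $m_1\leq 2$, and let $Q=Q_{j+3}$. We apply Lemma \ref{lem:triple} on both sides of $Q$. Applied to the 0-handle, it shows that $U$ is obtained from $Q$ by integral surgery on the cores of three solid torus summands with meridian disks $A_1,A_2,A_3$. The meridian disks of the new solid tori are disjoint disks $B_1,B_2,B_3\subset U$ with $|\partial A_i\cap\partial B_k|=\delta_{ik}$. Applied to the next three sectors, it shows that the first block is $Q[L]$, where $L$ consists of $m_1$ components of a core link whose meridian disks are again the $A_i$.

Let $V$ be the result of cutting $Q$ along the $3-m_1$ disks $A_i$ which miss $L$. Then, $L$ is a core link of $V$. For these indices, the pairs $(A_i,B_i)$ are disjoint destabilizing pairs, both for $U\cup Q$ and for $U\cup Q(L)$. Hence $V$ is a carrier for $L$, and the splitting $Q(L)$ is a stabilization of $V(L)$. Since $m_1+m_2\geq 5$ when $r=2$, the second block is good. By Proposition \ref{prop:regroup}, its carrier is a stabilization of $Q(L)$, and so is comparable to $V(L)$.

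A last block of length at most two is treated in the same way, after turning the handle decomposition upside down. Proposition \ref{prop:regroup} provides comparable carriers for all of the other blocks, and this completes the proof.
\end{proof}

\begin{example}
The surface $E(6)$ has $b_2=70$. By Propositions \ref{prop:types} and \ref{prop:typeToMultisection}, it has efficient multisections of genus $5$, $7$, $10$, $14$, $35$, and $70$, which have $16$, $12$, $9$, $7$, $4$, and $3$ sectors, respectively. The last two genera are those found in \cite{IKLM} and \cite{LM}.
\end{example}

\section{Efficient multisections of genus at most two}\label{sec:lowGenus}

In this section, we explain why the genus must sometimes be at least three. As noted in \cite{IKLM}, a multisection of genus two is a double branched cover of a bridge multisection. We will only need the covering involution.

\begin{lemma}\label{lem:involution}
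Suppose that $X$ admits an efficient multisection of genus $g\in\{1,2\}$. Then, $X$ has an orientation preserving involution $\iota$ whose fixed set is a non-empty surface $F$, and which acts on $H^2(X;\Z)$ by $-1$.
\end{lemma}

\begin{proof}
Every diffeomorphism of $\Sigma$ is isotopic to one which commutes with the hyperelliptic involution \cite{FM}. After changing the gluing maps by isotopies, this involution therefore extends over each handlebody of the multisection, with $g+1$ fixed arcs. On the boundary of each sector we obtain an involution of $S^3$ with one-dimensional fixed set. This is conjugate to a rotation \cite{Wal69}, so it extends over a 4-ball with a fixed disk. The way in which these balls are glued in does not affect the diffeomorphism type of $X$ \cite{Cerf}, and we obtain $\iota$.

If there are $n$ sectors, then
\[\chi(F)=(2g+2)-n(g+1)+n=2-b_2(X).\]
Since $X$ is simply connected, the Lefschetz formula shows that $\iota$ has trace $-b_2(X)$ on $H^2(X;\Z)$. An involution with this trace is $-1$.
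\end{proof}

Such an involution imposes two restrictions. The first is classical. The second is an instance of the comparison between the ordinary and real Seiberg-Witten equations, which goes back to Tian and Wang \cite{TW} and has been developed by Baraglia \cite{Bar}. We give the argument in the case that we need.

\begin{proposition}\label{prop:obstruction}
Suppose that $X$ admits an efficient multisection of genus one or two.
\begin{enumerate}
    \item If $X$ is spin, then $\sigma(X)=0$.
    \item If $b^+(X)>1$, then the Seiberg-Witten invariant of every spin$^c$ structure with expected dimension zero is even.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\iota$ and $F$ be as in Lemma \ref{lem:involution}. If $X$ is spin, then $\iota$ preserves its unique spin structure. By a theorem of Edmonds \cite{Edm}, the fixed set of an involution which preserves an orientation and a spin structure is orientable. The class of each component of $F$ is both fixed and negated by $\iota$, so $F\cdot F=0$. The $G$-signature theorem \cite{AS} now gives $-\sigma(X)=\sigma(\iota,X)=F\cdot F=0$.

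For (2), let $\mathfrak{s}$ have expected dimension zero, so that its Dirac operator has complex index $k=(1+b^+)/2$. Fix an invariant metric. Since $H^2(X;\Z)$ is torsion free, $\iota^*\mathfrak{s}$ is isomorphic to the conjugate of $\mathfrak{s}$. Hence $\iota$ has an antilinear, isometric lift $I$ to the spinor bundle which is compatible with Clifford multiplication. The square of $I$ is a gauge transformation, so $I$ induces an involution on the space $\mathcal{B}^*$ of gauge classes of irreducible configurations. It preserves the Seiberg-Witten equations with perturbation $\eta$ whenever $\iota^*\eta=-\eta$. Every harmonic self-dual form satisfies this condition, so a generic such $\eta$ admits no reducible solutions.

We claim that for generic such $\eta$, no point of the moduli space is fixed. A fixed point in $\mathcal{B}^*$ is represented by a configuration fixed by some lift $vI$, where $v$ is a gauge transformation. Irreducibility then forces $(vI)^2=1$. We may thus assume that $I^2=1$, since if no lift has this property there is nothing to prove. The condition $(vI)^2=1$ now says that $\iota^*v=v$. Writing $v=e^{i\phi}$, we have $\iota^*\phi=\phi$ because $\iota$ has a fixed point, and so $vI=e^{i\phi/2}Ie^{-i\phi/2}$. Every fixed point of the moduli space is therefore represented by an $I$-invariant solution.

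For generic $\eta$ with $\iota^*\eta=-\eta$, the irreducible $I$-invariant solutions, modulo invariant gauge transformations, are cut out transversely \cite{TW}. The Dirac operator on invariant spinors has real index $k$. The anti-invariant part of the complex $\Omega^0\to\Omega^1\to\Omega^+$ has cohomology of dimensions $0$, $0$, and $b^+$. The expected dimension is thus
\[k-b^+=\tfrac12(1-b^+)<0,\]
and the claim follows.

The involution is now free on an invariant neighbourhood of the compact moduli space in $\mathcal{B}^*$. The Seiberg-Witten equations descend to a Fredholm section over the quotient of this neighbourhood, and we make it transverse by a small perturbation. Pulling back, we obtain a transverse perturbation of the original section whose zeros come in pairs. The number of zeros is the Seiberg-Witten invariant of $\mathfrak{s}$ mod $2$.
\end{proof}

\section{The geography of efficient multisections}\label{sec:geography}

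We now combine the previous sections. The existence statements in the introduction are all special cases of the following theorem.

\begin{theorem}\label{thm:sums}
Let $X$ be a non-empty connected sum of copies of $\cp$, $S^2\times S^2$, and manifolds $E(q)_p$, each with either orientation. Then, $X$ admits an efficient multisection of genus $g$ for every divisor $g\geq 3$ of $b_2(X)$. If no summand $E(q)_p$ has $q\geq 2$, then the same holds for the divisors $g\leq 2$.
\end{theorem}

\begin{proof}
Replace each $E(1)_p$ by $\cp\#^9\cpbar$, and order the summands. Divide $\{1,\dots,b_2(X)\}$ into consecutive intervals in two ways: once into intervals whose lengths are the second Betti numbers of the summands, and once into intervals of length $g$. The second division cuts the interval belonging to each summand into pieces of lengths $m_1,\dots,m_r$, where $m_i=g$ for $1<i<r$. By Example \ref{ex:small} and Proposition \ref{prop:types}, the summand has type $(m_1,\dots,m_r)$. The hypothesis $g\geq 3$ is used only for the summands with $q\geq 2$.

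Add the summands one at a time using Lemma \ref{lem:sum}. At each step, merge the two stages which meet if they belong to the same interval of length $g$, and keep them separate otherwise. This shows that $X$ has type $(g,\dots,g)$, and we conclude by Proposition \ref{prop:typeToMultisection}.
\end{proof}

We can now answer the question of \cite{IKLM}.

\ellipticThm

\begin{proof}
Let $X=E(q)_p\#^r\cpbar$, so that $b_2(X)=12q-2+r$. The two conditions are sufficient by Theorem \ref{thm:sums}, and we saw in Section \ref{sec:definitions} that (1) is necessary. If $q\geq 2$, then $X$ is a K\"ahler surface with $b^+=2q-1>1$. Its canonical spin$^c$ structure has expected dimension zero and Seiberg-Witten invariant $\pm1$ \cite{Wit}. By Proposition \ref{prop:obstruction}, we must have $g\geq 3$.
\end{proof}

Next, we pass to homeomorphism types.

\geographyThm

\begin{proof}
We use the theorems of Donaldson \cite{Don} and Freedman \cite{Fre}, together with the classification of indefinite unimodular forms. If $X$ is not spin, then it is homeomorphic to a connected sum of copies of $\cp$ and $\cpbar$. If $X$ is spin, then $\sigma(X)$ is divisible by $16$, by Rokhlin's theorem. If in addition $b_2(X)\geq\frac{11}{8}|\sigma(X)|$, then $X$ is homeomorphic to a connected sum of copies of $S^2\times S^2$ with $|\sigma(X)|/16$ copies of $E(2)$, suitably oriented. Theorem \ref{thm:sums} now gives all of the existence statements, and Proposition \ref{prop:obstruction}(1) gives the obstruction in (1).
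\end{proof}

Varying the multiplicity of the log transform produces exotic examples.

\exoticCor

\begin{proof}
For each $q\geq 2$, choose $r\geq 0$ so that $g$ divides $12q-2+r$. As $p$ ranges over the positive odd integers, the manifolds $E(q)_p\#^r\cpbar$ are simply connected and have the same intersection form, so they are homeomorphic \cite{Fre}. By the calculation of Fintushel and Stern \cite{FS} and the blow-up formula, they have $2^r(q-1)p$ Seiberg-Witten basic classes, so no two are diffeomorphic. Each has an efficient multisection of genus $g$ by Theorem \ref{thm:elliptic}. Different values of $q$ give different values of $b^+$.
\end{proof}

Our results say nothing about exotic manifolds with $b^+=1$ in genus two, where Proposition \ref{prop:obstruction}(2) does not apply. We close with this case.

\begin{question}
Does some exotic $\cp\#^k\cpbar$ admit an efficient multisection of genus two?
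\end{question}

\end{document}
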